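\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\begin{document}
\title{Exact density waves of a lattice gas automaton for granular flow in a pipe}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We construct travelling density waves of the Peng--Herrmann lattice gas automaton for granular pipe flow, with no mean-field approximation. We prove that a single obliquely moving particle in a uniform falling stream builds up a macroscopic wave, however weak the dissipation and the wall roughness. We derive the velocity, profile, density range and power spectrum of this wave. For parameters at which a velocity of $0.4$ was measured we obtain $0.40$ or $0.43$, depending on which published form of the gravity rule is used. In a long pipe the spectrum falls off as $1/f^2$, so the exponent $4/3$ is not common to all density waves of the automaton.
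\end{abstract}

Dry grains poured through a narrow vertical pipe often fall unevenly. Dense and dilute regions alternate and travel at a velocity of their own, both in experiments \cite{Poschel,Raafat} and in molecular dynamics \cite{Poschel,Lee}. Peng and Herrmann \cite{PH1} found such waves in a dissipative version of the lattice gas automaton (LGA) of \cite{FHP}. In their simulations the waves needed dissipation, rough walls and a mean density between about $0.6$ and $1.6$. The spectrum of the local density had a sharp peak on a background $1/f^\alpha$ with $\alpha\simeq4/3$. In a longer study \cite{PH2} they measured the shape and velocity of the waves and found that $\alpha$ varies with the density. The value $4/3$ was later measured in sand \cite{Moriyama}. It has been obtained from continuum models, either near the threshold of instability \cite{Moriyama,HN} or by assuming that a front emits dispersive waves \cite{Hayakawa}, whereas a diffusing domain wall gives $3/2$ \cite{Takesue}. To our knowledge the flows of the automaton itself, and of its variants \cite{PO,Gaber}, are known only from simulation.

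Here we derive density waves directly from the rules of the automaton. A particle zigzagging between the walls turns out to act as a moving bottleneck. That a slow obstacle can produce a shock is known from traffic theory \cite{Gazis}, and the closest exact results are for one-dimensional exclusion processes with a defect particle \cite{Mallick,LEM}. There the defect is a separate species with prescribed rates. In the LGA all particles are alike, and the motion of the obstacle has to be deduced from the collisions. We use the renewal method for random walks \cite{SZ}. The rear of our wave is a ballistic annihilation front, of the kind studied in \cite{PRD,Richardson}.

The pipe is a strip of the triangular lattice with $W\ge4$ vertical columns $x=0,\dots,m$, where $m=W-1$. Columns $0$ and $m$ are the walls, and the other $n=m-1$ are interior. The sites of column $x$ lie at depths $y\in\mathbb Z+x/2$. The depth increases downward and is taken modulo $L$ unless the pipe is infinite. An interior site has seven states, each holding at most one particle, with velocities
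\[
R=(0,0),\quad F=(0,1),\quad U=(0,-1),\quad d_\pm=(\pm1,\tfrac12),\quad u_\pm=(\pm1,-\tfrac12).
\]
We call $d$ and $u$ particles oblique; wall sites carry only these. A time step is a collision followed by propagation. The rules are those of \cite{PH1}, and each of the first five applies only if the site holds exactly the particles named.

\noindent(1) A head-on pair becomes one of the other two head-on pairs, chosen at random.

\noindent(2) With probability $p$, two particles at $120^\circ$ become an $R$ and a particle carrying the sum of their velocities.

\noindent(3) With probability $p$, three particles at $120^\circ$ become an $R$ and a random head-on pair.

\noindent(4) A head-on pair and an $R$ become three $R$.

\noindent(5) Two particles at $120^\circ$ and an $R$ become two $R$ and a particle carrying the sum of the velocities. After rules (4) and (5), surplus rest particles hop at once between neighbouring interior sites, at random, until they find a vacant rest state.

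\noindent(6) At interior sites where no such change took place, gravity acts if the target state is empty. It turns $R$ into $F$ with probability $g$. It turns $u_\pm$ into $d_\pm$, and $U$ into $R$, with probability $g$ if a rest particle is present and $g'$ otherwise.

\noindent(7) A wall reverses a velocity with probability $b$ and otherwise reflects it specularly. Two particles arriving together fill both outgoing states.

The gravity rule is printed with $g'=0$ in \cite{PH1} and with $g'=g$ in \cite{PH2}, and we treat both. Neither text specifies the order of collision and gravity. Letting gravity act right after a collision as well would remove at birth a fraction $g$ of the pairs discussed below. We read the indices of \cite{PH1} as bonds of arrival and departure, as momentum conservation in rule (2) requires. The elastic outcome of rules (2) and (3) is then free passage.

These rules have a monotone quantity. Let $Q$ be the number of oblique particles plus twice the number of $U$ particles. Every head-on pair contributes $2$ to $Q$, and the triples of rule (3) contribute $2$ or $4$. In rules (2) and (5) the moving particles change as
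\[
F+u_\pm\to d_\pm,\qquad u_++u_-\to U,\qquad d_++d_-\to F,\qquad U+d_\pm\to u_\pm .
\]
Hence every rule leaves $Q$ unchanged or lowers it by $2$. (If the elastic outcome of rule (3) is taken to reverse the velocities, as in \cite{FHP}, then $Q$ can also rise by $2$. Nothing else below is affected.) States with $Q=0$ contain only $F$ and $R$ particles and have no collisions. An odd $Q$, which a random initial state has about half of the time, can never reach $0$. Its lowest value is $Q=1$, a single oblique particle, and this set of states is never left.

One oblique particle is enough to make a wave. We assume $p>0$, $g>0$ and $0<b\le\frac12$, and write
\[
q=(1-p)(1-g'),\qquad a=1-q .
\]

\medskip\noindent
(A) \emph{In an infinite pipe, fill all interior $F$ states and add one $d$ particle arriving at the left wall at $y=0$. Let $Y(t)$ be its depth. There are constants $0<v<\frac12$ and $r_x,h_x\ge0$ for which the following holds with probability one. The ratio $Y(t)/t$ tends to $v$. The density of column $x$, averaged over lengths proportional to $t$, tends to $1+r_x$ for $0<y<vt$, to $1-h_x$ for $vt<y<t$, and to $1$ elsewhere. Moreover}
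\[
\kappa:=v\sum_x r_x=(1-v)\sum_x h_x>0 .
\]
\emph{For any fixed $1<z<1/q$, up to errors $O(z^{-m})$ as the width grows,}
\begin{equation}
v=\frac12-\frac{b}{am},\qquad
vr_x=(1-v)h_x=\frac{bp}{2m}\left(q^{x-1}+q^{n-x}\right).
\label{values}
\end{equation}
\emph{If $q=0$, for instance if $p=1$, eq.~(\ref{values}) is exact for every width, with $0^0=1$.}
\medskip

To prove this we first describe the motion. Call an empty interior $F$ state a hole. A hole falls at unit speed, and when it passes a rest particle both disappear with probability $g$. Holes are created only at the oblique particle, which descends at speed at most $\frac12$ and so never meets one. It therefore finds an $F$ particle on every interior site. While it descends, no rule acts on it there. While it rises, it turns from $u$ to $d$ with probability $a$ at each interior site, or with certainty if a rest particle is present. A turn by rule (2) or (5) creates a pair, one hole and one rest particle. A turn by gravity creates nothing. The horizontal motion is unaffected, so each crossing of the pipe takes $m$ steps and contains at most one turn.

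The difficulty is that the particle can return to its own deposit, which then spreads by hopping. Both effects are controlled by
\[
Z(t)=Y(t)-C(t),
\]
where $C(t)$ counts the turns up to and including time $t$. Let $s_j=+1$ if the particle reaches the wall at time $jm$ descending, and $s_j=-1$ if rising. Put $c=m(1-2b)/(4b)\ge0$. The next crossing starts with mean sign $(1-2b)s_j$, and $(1-2b)(m/2+c)=c$. Without turns, $Z(jm)+cs_j$ would thus be a martingale. A turn after $k\le n$ steps adds $m-k-1+2c\ge0$ to it. A turn with $k=1$ adds at least $1$ and has conditional probability at least $bp$ in every crossing. The increments are bounded, so Azuma's inequality \cite{Azuma} gives constants $\gamma,\Gamma>0$ such that, whatever happened up to time $t$,
\begin{equation}
{\rm Prob}\,[\,Z(t+t')-Z(t)<\gamma t'\,]\le\Gamma e^{-\gamma t'} .
\label{drift}
\end{equation}

Let $y^*(t)$ be the greatest depth at which a rest particle has been placed by time $t$. A surplus particle stops next to an occupied site, so a turn increases $y^*$ at most to $\max(Y,y^*+1)$. Hence a hole deeper than $y^*$ stays deeper and is never filled. Also, by induction over the times $t_i$ of the turns,
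\begin{equation}
y^*(t)\le C(t)+\max_{t_i\le t}Z(t_i).
\label{deep}
\end{equation}

Call an arrival at the left wall at time $t$ a record if $Z(t)$ exceeds all earlier values of $Z$. The particle then arrives descending. All holes are below it, and by eq.~(\ref{deep}) all rest particles are above it. As long as $Z$ does not drop below $Z(t)$, the $i$th later turn occurs at depth at least $Y(t)+i$. A rest particle made there can hop only across the at most $i-1$ others made since the record, and so settles at depth at least $Y(t)+1$. Until the first drop, the process after a record is therefore an independent copy of the original one. It does not interact with anything created earlier.

With some probability $p_0>0$ this copy never drops. Indeed, a long run of specular reflections has positive probability. Losing the resulting gain in $Z$ takes a time proportional to the run, and the sum of eq.~(\ref{drift}) over such times is less than $1$. We call a record followed by no drop a renewal.

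The waiting time for a renewal has an exponential tail. By eq.~(\ref{drift}), a first drop $t'$ steps after a record has probability at most $\Gamma e^{-\gamma t'}$. It leaves $Z$ at most $(t'+3)/2$ below its maximum. By eq.~(\ref{drift}) again, the maximum is exceeded after a time $O(t')$ plus a time with an exponential tail. The particle then descends to a wall, and with probability at least $1-b$ it sets a record there or after one more crossing. Each record is a renewal with probability $p_0$, so a geometric number of such attempts suffices.

The renewals cut the history into blocks. An earlier record that is followed by a drop has had its drop before the next renewal. So after each renewal the process is the copy conditioned never to drop, independently of the past, and the blocks after the first are independent and identically distributed. The rest particles left by a block lie within its range of depths. Its surviving holes are equally many, and their constant labels $t-y$ lie within its range of $t-Y(t)$. Let a block have mean duration $\bar t$ and mean depth $\bar y$, and leave on average $\bar R_x$ rest particles and $\bar H_x$ holes in column $x$. The law of large numbers gives the profile in (A), with
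\[
v=\bar y/\bar t,\qquad r_x=\bar R_x/\bar y,\qquad h_x=\bar H_x/(\bar t-\bar y).
\]
Two particular histories lead from one renewal to a later one with positive probability. The first is two descending crossings, of total depth $m$. The second is four crossings of which only the second starts upward, with a collision at its first site; its depth is $2m-1$. The latter leaves a pair, so $\kappa>0$ and $v<\frac12$. Together they show that the block depths, which are integers, have greatest common divisor $1$.

It remains to evaluate the constants. Let $\eta_j=1$ if crossing $j$ starts upward and $\eta_j=0$ otherwise. Attach to the crossings independent variables $G_j$ with ${\rm Prob}\,[G_j=k]=aq^{k-1}$. A rising particle turns after $G_j$ steps unless the wall or a rest particle comes first. A crossing ends rising with probability at most $q^n$, so the long-run mean $\beta$ of $\eta_j$ obeys
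\[
b\le\beta\le b+(1-2b)q^n ,
\]
and the same holds for each wall separately. Call a crossing exceptional if the particle, while rising, reaches a depth at most the previous $y^*$. Let $\varepsilon$ be the long-run fraction of such crossings.

A crossing with $k$ rising steps advances by $m/2-k$. The mean of $\min(G_j,m)$ is $(1-q^m)/a$, and meeting a rest particle saves on average at most $q/a$ rising steps. Hence
\begin{equation}
0\le v-\left(\frac12-\frac{\beta(1-q^m)}{am}\right)\le\frac{q\varepsilon}{am}.
\label{vbound}
\end{equation}
Without rest particles, a rising crossing makes a pair at step $k$ with probability $pq^{k-1}$. Only exceptional crossings can meet a rest particle, cause hopping, or make a hole that is later filled. So eq.~(\ref{values}) holds with error $O(\varepsilon+q^n)$. If $q=0$, every rise lasts one step and each turn lies at least $(m-2)/2$ below the previous one. Then $\varepsilon=0$ and there is no error.

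Now let $q>0$. Crossing $i$ changes $Z$ by at least $m/2-\eta_i\min(G_i+1,m)$. If crossing $j$ is exceptional, eq.~(\ref{deep}) gives $Z(jm)-G_j/2\le Z(t_*)$, where $t_*$ is the time of the turn in some earlier crossing $j-k$. Thus $\eta_{j-k}=\eta_j=1$ and
\[
G_{j-k}+G_j+2\sum_{j-k<i<j}\eta_i\min(G_i+1,m)\ge km .
\]
Given the past, $\eta_i=1$ has probability at most $1-b$. We apply Markov's inequality to $z$ raised to the left-hand side and sum over $k\ge1$. With $\mu_1=\langle z^{G}\rangle$ and $\mu_2=\langle z^{2\min(G+1,m)}\rangle$ this yields
\begin{equation}
\varepsilon\le\frac{(1-b)^2\mu_1^2}{z^m-b-(1-b)\mu_2}
\label{eps}
\end{equation}
whenever the denominator is positive. For $q^{-1/2}<z<1/q$ we have $\mu_2=O((qz^2)^m)=o(z^m)$. So $\varepsilon=O(z^{-m})$, and (A) is proved.

These bounds are already tight at the simulated values $W=11$ and $b=g=\frac12$, where $\beta=\frac12$. The choice $z=q^{-1/2}$ gives $\mu_1=1+z$ and $\mu_2=(1+(m-2)a)/q^2$. For $p=\frac12$ and the rule printed in \cite{PH1}, eq.~(\ref{eps}) gives $\varepsilon<0.068$, and eq.~(\ref{vbound}) becomes
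\[
0.400<v<0.407 .
\]
The velocity measured in \cite{PH1} is $0.4$. With the rule printed in \cite{PH2} we get $v=0.433$ instead. With that rule and $p=0.1$ we get $0.409<v<0.413$, against a measured $0.36\pm0.05$ \cite{PH2}. Nothing has been fitted, but the simulated waves may contain many oblique particles, so exact agreement is not to be expected. For $g'=g$, eq.~(\ref{values}) also has the trends reported in \cite{PH2}: $v$ depends weakly on $p$ at $g=\frac12$, and it decreases with $b$, more strongly when $g$ is small.

We turn to the periodic pipe and the role of the average density. Put $w=L^{2/3}$ and start as in (A), but give column $x$ the density $1+\sigma_x$ by adding rest particles if $\sigma_x>0$ or holes if $\sigma_x<0$. None are added within $L^{3/4}$ of the oblique particle. Elsewhere their number in every interval must be within $w$ of $|\sigma_x|$ times its length, as independent placement ensures with probability tending to one. This state is macroscopically uniform along the pipe. Let
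\[
\delta_x=vr_x-(1-v)h_x
\]
be the rate at which column $x$ gains particles by hopping. If $q=0$, only columns $1$ and $n$ are disturbed, and the following statement refers to these two.

\medskip\noindent
(B) \emph{Suppose that $\tau>1/v$ and}
\begin{equation}
-h_x<\sigma_x+\delta_x\theta<r_x\qquad\text{for }0\le\theta\le\tau .
\label{window}
\end{equation}
\emph{Then, with probability tending to one as $L\to\infty$, a wave travels round the pipe with velocity $v$ throughout $L/v\le t\le\tau L$. Column $x$ has density $1+r_x$ on a length $\phi_xL$ directly behind the oblique particle and $1-h_x$ elsewhere, where}
\begin{equation}
\phi_x(t)=\frac{\sigma_x+h_x+\delta_xt/L}{r_x+h_x}.
\label{lever}
\end{equation}
\emph{This profile gives the number of particles in every interval to within $O(L^{3/4})$.}
\medskip

For the proof let $\xi=y-vt$ and consider first the infinite pipe of (A). With probability tending to one, no block up to time $\tau L$ lasts longer than $L^{1/4}$, and all partial sums over blocks stay within $L^{3/5}$ of their means. All turns, hops and annihilations then occur in the inner region $|\xi|<w$. Holes leave it forward at rate $(1-v)h_x$ and rest particles leave it backward at rate $vr_x$, with cumulative errors $O(w)$.

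Using the same random choices, the inner region of the periodic pipe evolves identically until a hole or a rest particle enters it from the outer region $w\le\xi\le L-w$. We show that none does. The columns do not interact in the outer region, so we fix one and drop the index $x$. Holes are supplied at $\xi=w$ and rest particles at $\xi=L-w$, and the two streams move toward each other. Number each stream from its head, the particles present initially coming first. Continue every trajectory as a straight line even after annihilation.

Except with probability $O(L)(1-g)^w$, no hole or rest particle survives more than $w$ encounters. Suppose that rest particle $j$ is still present after the line of hole $i$ has passed it. At most $j-1$ of the holes $1,\dots,i$ were filled before reaching it, so it has survived at least $i-j+1$ encounters. Thus $i-j<w$. The same argument applies with the two species exchanged. In particular, the numbers of two particles that annihilate differ by $O(w)$.

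Suppose now that the first intruder is rest particle $j$, reaching $\xi=w$ at time $t\le\tau L$. Let $i$ be the number of holes supplied by then, including any initial ones; all their lines have passed it. If the intruder was present initially, then $t\ge(L^{3/4}-w)/v$ and
\[
i-j\ge(1-v)ht-\sigma vt-O(w)=v\,(r-\sigma-\delta/v)\,t-O(w).
\]
If it was made by the oblique particle, then
\[
i-j=(1-v)ht-\sigma L-r(vt-L)+O(L^{3/4})=(r-\sigma-\delta t/L)L+O(L^{3/4}).
\]
By eq.~(\ref{window}) both are much larger than $w$, a contradiction. If the first intruder is hole $i$, and $j$ rest particles have been supplied, the two corresponding estimates are
\[
j-i\ge(1-v)\Big(h+\sigma+\frac{\delta}{1-v}\Big)t-O(w),\qquad
j-i=(h+\sigma+\delta t/L)L+O(L^{3/4}).
\]
Since $1/(1-v)<1/v<\tau$, these are excluded in the same way.

At any time, let $J$ be the largest number for which the lines of hole $J$ and rest particle $J$ have crossed. By the encounter bound, the particles numbered below $J-O(w)$ are gone and those above $J+O(w)$ are intact. For $t\ge L/v$ the initial ones are all gone, because their lines have left the outer region. An intact stream of holes of density $h$ and an intact deposit of density $r$ then meet in a front of width $O(w)$. The column holds $\sigma L+\delta t+O(L^{3/4})$ excess particles. Equating this to $r\phi L-h(1-\phi)L$ gives eq.~(\ref{lever}) and proves (B).

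The width of the wave is thus proportional to $L$, while its amplitude and velocity do not depend on $L$ or on the density. Nearly linear growth of the width and a density-independent velocity were both observed in \cite{PH2}. Let $\rho$ be the mean number of particles per interior site, and for $q=0$ take the undisturbed columns at density $1$. Since $\sum_x\delta_x=0$ and $0<\phi_x<1$, the profile in (B) requires
\begin{equation}
1-\frac{\kappa}{n(1-v)}<\rho<1+\frac{\kappa}{nv}.
\label{range}
\end{equation}
Conversely, the choices $\sigma_x=\phi r_x-(1-\phi)h_x$ with $0<\phi<1$ cover this whole range. For $q=0$ we have $\delta_x=0$, so $\tau$ is arbitrary. For fixed $q>0$ and large $m$, eq.~(\ref{values}) shows that $r_x$ and $h_x$ are at least of order $q^{m/2}/m$, while $\delta_x=O(z^{-m})$ for every $z<1/q$. At fixed $\phi$, eq.~(\ref{window}) then holds for a number of revolutions that grows exponentially with $W$.

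For $W=11$, $p=1$ and $b=\frac12$, eq.~(\ref{range}) is about $0.990<\rho<1.012$, much narrower than the simulated range. The mean density alone, however, does not decide whether a wave exists. For $q=0$ the oblique particle crosses columns $2,\dots,n-1$ descending, so they may hold any arrangement of $F$ and $R$ particles without affecting it. The same wave therefore exists for every $\rho$ from $2/n$ to $2-2/n$. For $W=11$ this runs from $0.22$ to $1.78$, beyond both ends of the range found in \cite{PH1}.

By (A), arbitrarily weak dissipation is enough for a wave. If $p=0$, the oblique particle of (A) never makes a pair. With the rules of \cite{PH1} one can say more. Their initial state has no rest particles, so for $p=0$ none ever appears and gravity never acts. Rules (1) and (7) conserve the particle number and are doubly stochastic, and propagation permutes the states. The initial distribution, in which the moving states are filled independently with equal probability, is therefore exactly stationary, and no wave forms at any time.

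Arbitrarily weak roughness is enough as well, but some is needed, whatever the initial state. If $b=0$, only gravity changes the vertical momentum, each time by $+1$. For $N$ particles this momentum lies between $-N$ and $N$, so gravity acts at most $2N$ times. Each inelastic collision adds at least one rest particle, and only gravity removes them, one at a time. There are thus at most $3N$ inelastic collisions in the entire history, and a travelling region of stopped particles cannot be maintained.

We come finally to the power spectrum. Let $I(t)$ be the number of particles on the interior sites with $0\le y<\ell$, minus $n\ell\rho$. Here $\ell$ is a fixed integer, and undisturbed columns again have density $1$. Let $T=L/v$ be the period of the wave and $\nu=fT$ the reduced frequency. For a record of $M\ge2$ revolutions, with $(M+1)/v\le\tau$, define
\[
S_M(\nu)=\lim_{L\to\infty}\frac1M\Big\langle\Big|\frac1T\sum_{T\le t<(M+1)T}I(t)\,e^{-2\pi i\nu t/T}\Big|^2\Big\rangle .
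\]

\medskip\noindent
(C) \emph{Under the conditions of (B) the limit exists, and $S_M(\nu)=A(\nu)/\nu^2$ for $\nu\ne0$. The function $A$ is a finite sum of cosines whose mean over $\nu$ lies between two positive constants independent of $M$. If $q=0$ and $\sigma_1=\sigma_n$, then as $M\to\infty$ the spectrum converges weakly to}
\begin{equation}
S(\nu)=\frac{\sin^2(\pi\phi\nu)}{(\pi\nu)^2}\Big[V+4\ell^2(r+h)^2\sum_{k\ne0}\delta(\nu-k)\Big].
\label{spectrum}
\end{equation}
\emph{Here $r=bp/(m-2b)$, $h=bp/(m+2b)$ and $\phi=(\sigma_1+h)/(r+h)$, and $V>0$ is the variance of the number of rest particles in a length $\ell$ of the deposit.}
\medskip

By the proof of (B), each column of the counting region shows either the intact deposit or the intact stream of holes, except during $O(L^{3/4})$ steps per revolution. Since $I$ is bounded, these steps and the events of vanishing probability do not contribute to the limit. In revolution $j$ the deposit is seen for $jT<t<(j+\theta_{jx})T$, where $\theta_{jx}$ is the solution in $(0,1)$ of $\theta=\phi_x((j+\theta)T)$. Rest particles do not move, so the excess count during this time is a constant $X_{jx}$. It is the number which the process of (A) leaves in column $x$ at depths $jL\le y<jL+\ell$. During the rest of the revolution, the hole count summed over any time interval is $\ell h_x$ times its duration, up to $O(w)$. Summation by parts lets us replace the excess count there by $-\ell h_x$.

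The block depths have greatest common divisor $1$. By the renewal theorem \cite{Feller}, the probability of a renewal at a distant integer depth therefore tends to $1/\bar y$. Hence the vectors $(X_{jx})_x$ for $j=1,\dots,M$ become independent and identically distributed as $L\to\infty$, with means $\ell r_x$.

The signal thus reduces to a step function of $t/T$. It has $O(M)$ bounded random jumps $\Delta_k$ at distinct fixed times $\theta_k$, the two ends of the record included. Its Fourier transform is $\sum_k\Delta_ke^{-2\pi i\nu\theta_k}/(2\pi i\nu)$. This gives the stated form, and the mean of $A$ is $\sum_k\langle\Delta_k^2\rangle/(4\pi^2M)$. Each passage of the oblique particle within the record gives a jump of at least $\ell\kappa/(1-v)$. So the mean stays bounded away from zero and is not an effect of the ends.

If $q=0$ and $\sigma_1=\sigma_n$, all $\theta_{jx}$ equal $\phi$. The signal is a periodic square wave of height $2\ell(r+h)$ and zero mean, plus pulses of duration $\phi$ whose heights are independent with zero mean and variance $V$. The pulses give the first term of eq.~(\ref{spectrum}). The square wave gives the squared modulus of its transform over one period, multiplied by $\sin^2(\pi M\nu)/(M\sin^2\pi\nu)$, and this tends to the second term. Finally $V>0$, because the count has positive mean and is zero with positive probability. This proves (C). For $\ell\le(m-2)/2$ the region holds at most one rest particle, so $V=2\ell r(1-2\ell r)$.

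Eq.~(\ref{spectrum}) has a sharp peak at the frequency of revolution, harmonics of this peak, and a continuous background. Both parts have the envelope $1/f^2$, which is the familiar signature of sharp fronts (compare \cite{Hayakawa}). There is no $f^{-4/3}$ term.

A related bound holds for all parameters, densities and lengths, in every stationary state that is invariant under translations along the pipe. Every event that creates rest particles involves an oblique or $U$ particle and creates at most two. On average, then, at most $2\langle Q\rangle\ell/L$ settle in the counting region per step, and equally many leave. Their number $N_R$ in the region is at most $n\ell$, so
\[
2\int(1-\cos2\pi f't)\,dP(f')=\big\langle[N_R(t)-N_R(0)]^2\big\rangle\le\frac{4\langle Q\rangle n\ell^2\,t}{L},
\]
where $P$ is the spectral measure of $N_R$. Average over $t=0,\dots,\lceil1/f\rceil-1$. For $f\le|f'|\le\frac12$ the average of the cosine is at most $f/|\sin\pi f'|\le\frac12$, and hence
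\begin{equation}
P(|f'|\ge f)\le\frac{2\langle Q\rangle n\ell^2}{Lf}.
\end{equation}
A $4/3$ law carrying power of order one near $f=1/L$ would make the left side of order $(Lf)^{-1/3}$. For the rest particles such a law can therefore extend only up to $Lf=O(\langle Q\rangle^{3/2})$.

To conclude, we have proved that the Peng--Herrmann automaton has macroscopic travelling density waves, and that one oblique particle creates them out of a uniform flow. Their velocity, profile, density range and spectrum follow from the collision rules. Their spectral exponent is $2$, so the presence of a density wave does not imply the exponent $4/3$. The solution covers $Q=1$ and $b\le\frac12$. In the periodic pipe we have verified its hypothesis for every width when $q=0$, and for large widths otherwise. We have not shown that random initial states typically reach $Q=1$, nor solved the case of several oblique particles travelling together. The particular range $0.6$--$1.6$, and the slope fitted in \cite{PH1} at $L=220$ mostly below the peak, therefore remain to be explained.

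\end{document}
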